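\documentclass{article}
\usepackage[fleqn]{amsmath}
\usepackage{amsthm,amssymb}
\usepackage[all]{xy}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Col}{\mathrm{Col}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\m}{\mathfrak{m}}

\begin{document}
\begin{center}
{\bf\Large Twisted cohomology pairings of links; a proof by four triangles}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vskip 1pc

\begin{abstract}\noindent
Nosaka identified the twisted relative first cohomology of a link exterior with a module of colorings of a diagram, and its cup product pairings with sums over crossings. We give a short proof of this theorem, for all links and all local coefficients, from the definition of singular cohomology. A color is the value of a cocycle on a vertical ray. Each crossing contributes four triangles to a relative 2-cycle; the cup product vanishes on two of them, and the other two give the weight of the crossing.
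\end{abstract}

\begin{center}
{\bf Keywords}\\
Link diagram, cup product, local coefficients, quandle coloring
\end{center}

\tableofcontents

\section{Introduction}
Cup products with local coefficients turn representations of a fundamental group into bilinear forms. Let $Y$ be a compact connected manifold, $f:\pi_1(Y)\to G$ a homomorphism, $M$ and $M'$ right $G$-modules, and $\psi:M\times M'\to A$ a $G$-invariant bilinear map to an abelian group. Each class $\mu\in H_2(Y,\partial Y;\Z)$ gives a pairing
\begin{equation}\label{pairing}
H^1(Y,\partial Y;M)\otimes H^1(Y,\partial Y;M')
\xrightarrow{\ \psi\circ\smile\ }H^2(Y,\partial Y;A)
\xrightarrow{\ \langle\bullet,\mu\rangle\ }A .
\end{equation}
For a link exterior, Nosaka \cite[Theorem 2.2]{Nos1} showed how to read \eqref{pairing} from a diagram. The cohomology is a module of quandle colorings, and the pairing is a bilinear version of a quandle cocycle invariant in the sense of \cite{CJKLS}. The sequels \cite{Nos2,Nos3} use this theorem to study classical pairings and triple products.

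The proof in \cite[\S 5]{Nos1}, the only earlier one known to us, passes to the cohomology of the link group relative to its peripheral subgroups. It builds a 2-cycle from the Wirtinger word of a longitude, which requires adding a cyclic subgroup to the peripheral family for each letter. The cup product and the diagrammatic form are then expanded as double sums along that word and compared. Finally, correcting cycles remove the added subgroups. Twisted products can also be computed from identities among relations and diagonal approximations \cite{Tro,MP}.

The proof given here stays in the link exterior and treats one crossing at a time. It rests on one observation: a Wirtinger generator can be drawn either by circling the over-arc or by following the under-strand through the crossing. The homotopy between these two loops is a hexagon, which we cut into four triangles (Figure \ref{hexagon}). The cocycle condition on the hexagon is the coloring rule, and the cup product on the hexagon is the weight of the crossing. No group cohomology, longitude word or correcting cycle occurs. Beyond the elements of singular theory, we use only the Wirtinger presentation. Remark \ref{credit} lists the ideas that come from earlier work.

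Section \ref{results} states the theorem, Section \ref{example} illustrates it, and Section \ref{proof} contains the whole proof.

\medskip\noindent
{\bf Notation.} Let $L=K_1\cup\dots\cup K_{\#L}$ be an oriented link in $\mathbb{R}^3\subset S^3=\mathbb{R}^3\cup\{\infty\}$, with a thin closed tubular neighborhood $N$. Put $Y=S^3\setminus\mathrm{int}\,N$ and $\pi_L=\pi_1(Y,\infty)$. The data $f,M,M',\psi$ above are arbitrary; invariance means $\psi(vg,v'g)=\psi(v,v')$ for all $g\in G$. Paths are composed from left to right, $\bar a$ is the reverse of $a$, and $\simeq$ is homotopy with fixed endpoints. A \emph{word} in some paths is a product of them and their reverses.

\section{Results; colorings and the twisted pairing}\label{results}
We recall the diagrammatic form in \S\ref{form} and state the theorem in \S\ref{statement}.

\subsection{Preliminary; the diagrammatic bilinear form}\label{form}
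Let $D$ be any diagram of $L$. At a crossing $\tau$, let $\beta$ be the over-arc, and let $\alpha$ and $\gamma$ be the under-arcs on its right and on its left, respectively. These arcs need not be distinct. The sign $\epsilon_\tau$ is $+1$ if $L$ runs from $\alpha$ to $\gamma$ there, and $-1$ otherwise. For any arc $\beta$, let $\m_\beta$ be the loop which comes from above, passes once under $\beta$ from right to left, and returns. The Wirtinger presentation \cite[\S 3.D]{Rol} says that $\pi_L$ has these generators, with one relation $\m_\gamma=\m_\beta^{-1}\m_\alpha\m_\beta$ for each crossing.

The set $X=M\times G$ is a quandle under $(x,g)\lhd(y,h)=((x-y)h+y,\ h^{-1}gh)$; see \cite{IIJO}. An \emph{$X$-coloring over $f$} labels each arc $\beta$ by a pair $(\CC(\beta),f(\m_\beta))$, so that the labels satisfy $\alpha\lhd\beta=\gamma$ at each crossing. Write
\[
x_\tau=\CC(\alpha),\qquad y_\tau=\CC(\beta),\qquad z_\tau=\CC(\gamma),\qquad h_\tau=f(\m_\beta),
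\]
and drop the subscript when $\tau$ is fixed. A coloring is then just a map $\CC:\{\text{arcs of }D\}\to M$ such that
\begin{equation}\label{rule}
z-y=(x-y)h\qquad\text{at every crossing.}
\end{equation}
The colorings form an abelian group $\Col_X(D_f)$. The constant maps form a subgroup $M_{\rm diag}\cong M$, and evaluation at one arc shows that it is a direct summand. Let $\Col^{\rm red}_X(D_f)$ be any complement. Primes denote the same objects for $X'=M'\times G$.

\begin{defn}[{\cite[Definition 2.1]{Nos1}}]\label{defQ}
For $\CC\in\Col_X(D_f)$, $\CC'\in\Col_{X'}(D_f)$ and $1\le\ell\le\#L$, put
\[
\QQ_{\psi,\ell}(\CC,\CC')=\sum_\tau\epsilon_\tau\,
\psi\bigl(x_\tau-y_\tau,\ y'_\tau(1-h_\tau^{-1})\bigr),
\]
the sum being over the crossings whose under-strand belongs to $K_\ell$.
\end{defn}

\subsection{Statement of the main theorem}\label{statement}
Excision and the exact sequence of $(S^3,N)$ give isomorphisms
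\begin{equation}\label{mu}
H_2(Y,\partial Y;\Z)\cong H_2(S^3,N;\Z)\xrightarrow{\ \partial\ }H_1(N;\Z)\cong\Z^{\#L}.
\end{equation}
Let $\mu_\ell$ be the class sent to $[K_\ell]$. Thus $\mu_\ell$ is represented by the part in $Y$ of a Seifert surface of $K_\ell$, and the $\mu_\ell$ form a basis.

\begin{thm}[{Nosaka \cite[Theorem 2.2]{Nos1}}]\label{main}
There are isomorphisms
\begin{equation}\label{iso}
\Col_X(D_f)\cong H^1(Y,\partial Y;M)\oplus M,\qquad
\Col^{\rm red}_X(D_f)\cong H^1(Y,\partial Y;M),
\end{equation}
and likewise for $M'$, under which $\QQ_{\psi,\ell}$ is the pairing \eqref{pairing} with $\mu=\mu_\ell$, for every $\psi$ and every $\ell$.
\end{thm}

We use the usual front-face, back-face cup product, written out in \eqref{cup}. In \cite{Nos1} the map $\psi$ is applied after evaluation on $\mu_\ell$. This gives the same pairing, since that evaluation lies in the $\pi_L$-coinvariants of $M\otimes M'$, through which $\psi$ factors.

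\begin{rem}\label{credit}
Paths joining $\partial Y$ to the base point underlie the link quandle of Joyce and Matveev \cite{Joy,Mat}. The affine action in \S\ref{proofiso} is a form of the homomorphism $\pi_L\to M\rtimes G$ used in \cite[\S 5.2]{Nos1}; in rank one it goes back to Burde and de Rham \cite{Bur,dR}. That the signed sum of the crossings corresponds to the longitude is familiar in quandle homology \cite{Eis}.

The two outer triangles of our hexagon have the shape $(x,y,p)-(x\lhd y,y,p)$ of the Inoue--Kabaya chain map; see \cite{IK} and \cite[\S 4]{Nos4}. For generalized Alexander quandles and connected diagrams, Inoue \cite[\S 6]{Ino} assembles similar pairs of triangles into a capped Seifert surface. Those chain maps take values in complexes of tuples of quandle elements or cosets, which \cite{Nos4} compares with the homology of $(Y,\partial Y)$ under a malnormality hypothesis. Here the two middle triangles give a singular cycle in $(Y,\partial Y)$ itself, so there is no comparison to make and no condition on $L$.
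\end{rem}

\section{An example; the trefoil knot}\label{example}
This section is not used in the proof. The standard diagram of the right-handed trefoil has three positive crossings $(\alpha,\beta,\gamma)=(\alpha_i,\alpha_{i+1},\alpha_{i+2})$, with $i\in\Z/3$. Let every meridian act on $M=M'=\mathbb{C}$ by $\zeta=\exp(\pi\sqrt{-1}/3)$, and let $\psi(v,v')=\bar vv'$. Since $\zeta^2=\zeta-1$, the colorings which vanish on $\alpha_2$ are the triples $(v,0,\zeta v)$. Hence $H^1(Y,\partial Y;M)\cong\mathbb{C}$. By \eqref{rule} and invariance, the weight in Definition \ref{defQ} can also be written as $\psi(x-z,y')$. The pairing is therefore
\[
\psi(v-\zeta v,0)+\psi(-v,\zeta v')+\psi(\zeta v,v')=(\bar\zeta-\zeta)\,\bar vv' .
\]
It is skew-hermitian, as graded commutativity requires.

\section{Proof of Theorem \ref{main}}\label{proof}
After fixing some paths in \S\ref{paths}, we prove \eqref{iso} in \S\ref{proofiso} and compute the pairing in \S\ref{proofcup}.

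\subsection{Preliminary; paths and singular cochains}\label{paths}
We may assume that every component passes under some crossing. Indeed, a small curl in a component which does not leaves the arcs and their meridians unchanged. At the new crossing $x=y=z$, so it adds nothing to \eqref{rule} or to $\QQ_{\psi,\ell}$.

Place $L$ in the plane of $D$, except for a small dip at each underpass. Let $L^+\subset\partial Y$ be the copy of $L$ along the top of the tube $N$. Over each arc $\alpha$ choose a point $q_\alpha\in L^+$ away from the crossings. We use three kinds of paths:
\begin{itemize}
\item $e_\alpha$, the vertical ray from $q_\alpha$ up to $\infty$;
\item $c_\alpha$, the positively oriented meridian circle in $\partial Y$ based at $q_\alpha$;
\item $s_\tau$, the segment of $L^+$ from $q_\alpha$ to $q_\gamma$ through the underpass at $\tau$.
\end{itemize}
At a crossing, each of the loops $\bar e_\beta c_\beta e_\beta$ and $\bar e_\alpha s_\tau e_\gamma$ passes under $L$ exactly once, namely under $\beta$ from right to left. So \emph{both represent $\m_\beta$}. With $d_\alpha=e_\alpha\bar e_\beta$, $d_\gamma=e_\gamma\bar e_\beta$ and $k=d_\alpha c_\beta$, we get
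\begin{equation}\label{hex}
d_\alpha e_\beta\simeq e_\alpha,\qquad d_\gamma e_\beta\simeq e_\gamma,\qquad
d_\alpha c_\beta=k\simeq s_\tau d_\gamma .
\end{equation}
In other words, the four triangles in Figure \ref{hexagon} commute up to homotopy.

\begin{figure}[htbp]
\begin{center}
$\xymatrix@C=3.8pc@R=3.2pc{
\infty & q_\beta\ar[l]_{e_\beta}\ar[r]^{c_\beta} & q_\beta\ar[r]^{e_\beta} & \infty\\
& q_\alpha\ar[ul]^{e_\alpha}\ar[u]^{d_\alpha}\ar[ur]^{k}\ar[r]_{s_\tau}
& q_\gamma\ar[u]_{d_\gamma}\ar[ur]_{e_\gamma} &
}$
\end{center}
\caption{The hexagon of a crossing. The edges $c_\beta$ and $s_\tau$ lie in $\partial Y$.}\label{hexagon}
\end{figure}

To write down cochains, choose a path $e_q$ from every point $q\in Y$ to $\infty$; no continuity in $q$ is needed. Take $e_\infty$ constant and $e_{q_\alpha}=e_\alpha$. For any other $q\in\partial Y$, take $e_q=t_qe_\alpha$, where $t_q$ is a path in $\partial Y$ from $q$ to some $q_\alpha$. Then:
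\begin{itemize}
\item[(A)] Every path in $Y$ is homotopic to a word in the $e_q$ and $c_\alpha$, because the $\m_\alpha$ generate $\pi_L$.
\item[(B)] Every path in $\partial Y$ is homotopic to a word in the $t_q$, $c_\alpha$ and $s_\tau$, because the $c_\alpha$ and $s_\tau$ cut $\partial Y$ into rectangles.
\end{itemize}
For a path $a$ from $q$ to $r$, let $[a]\in\pi_L$ be the class of $\bar e_qae_r$. Thus
\[
[ab]=[a][b],\qquad [e_q]=[t_q]=1,\qquad [c_\beta]=[s_\tau]=\m_\beta .
\]

We now recall singular cochains with local coefficients \cite{Ste}, \cite[\S\S 3.2, 3.H]{Hat}. The paths $e_q$ identify all fibers of the local system with $M$, and transport along $a$ becomes $v\mapsto v[a]$, where $\pi_L$ acts through $f$. A cochain assigns to each singular simplex an element of $M$, viewed in the fiber over the last vertex. It is \emph{relative} if it vanishes on the simplices in $\partial Y$. Write $\Delta(a,b;k)$ for a singular triangle whose edges $01$, $12$, $02$ are paths $a$, $b$, $k$. Such a triangle exists exactly when $ab\simeq k$, and its boundary is $a+b-k$. A 1-cocycle is thus a function $u$ on homotopy classes of paths such that
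\begin{equation}\label{cocycle}
u(ab)=u(a)[b]+u(b).
\end{equation}
In particular, $u$ vanishes on constant paths, and if it vanishes on some paths then it vanishes on all words in them. The coboundary of a 0-cochain $w$ is given by $\delta w(a)=w(r)-w(q)[a]$ for $a$ from $q$ to $r$, and the cup product by
\begin{equation}\label{cup}
(u\smile u')\bigl(\Delta(a,b;k)\bigr)=u(a)[b]\otimes u'(b).
\end{equation}

\subsection{Proof of the isomorphisms \eqref{iso}}\label{proofiso}
The following proposition gives $H^1(Y,\partial Y;M)\cong\Col_X(D_f)/M_{\rm diag}$, and hence \eqref{iso}.

\begin{prop}\label{colors}
For a relative 1-cocycle $u$, put $\CC_u(\alpha)=u(e_\alpha)$. Then $u\mapsto\CC_u$ is a homomorphism onto $\Col_X(D_f)$, and $\CC_u$ is constant if and only if $u$ is the coboundary of a relative 0-cochain.
\end{prop}

\begin{proof}
Apply $u$ to \eqref{hex}. Since $u(c_\beta)=u(s_\tau)=0$, we get
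\begin{equation}\label{values}
u(d_\alpha)=x-y,\qquad u(d_\gamma)=z-y,\qquad u(d_\alpha)h=u(d_\gamma).
\end{equation}
So $\CC_u$ satisfies \eqref{rule}, and it is clearly additive in $u$.

If $u=\delta w$ with $w$ relative, then $\CC_u$ is the constant $w(\infty)$. Conversely, if $\CC_u$ is a constant $v$, then $w(q)=v-u(e_q)$ vanishes on $\partial Y$. The cocycle $u-\delta w$ vanishes on all $e_q$ and $c_\alpha$, so it is zero by (A).

Finally, let $\CC$ be a coloring. Let $\m_\beta$ act on $M$ as the affine map with linear part $f(\m_\beta)$ which fixes $\CC(\beta)$:
\[
v*\m_\beta=(v-\CC(\beta))f(\m_\beta)+\CC(\beta).
\]
At a crossing, $\m_\beta^{-1}\m_\alpha\m_\beta$ has linear part $f(\m_\gamma)$ and fixes $x*\m_\beta=z$, so it acts as $\m_\gamma$ does. Hence $*$ is a right action of $\pi_L$, with $v_1*g-v_2*g=(v_1-v_2)f(g)$. Define $F:Y\to M$ to be $\CC(\alpha)$ at $q_\alpha$ and at each $q$ for which $t_q$ ends at $q_\alpha$, and to be $0$ off $\partial Y$. For a path $a$ from $q$ to $r$, put
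\[
u(a)=F(q)*[a]-F(r).
\]
Then $u(ab)-u(b)=(F(q)*[a])*[b]-F(r)*[b]=u(a)[b]$, so $u$ is a cocycle. Moreover,
\[
u(t_q)=0,\qquad u(c_\beta)=\CC(\beta)*\m_\beta-\CC(\beta)=0,\qquad u(s_\tau)=x*\m_\beta-z=0,
\]
so $u$ is relative by (B). Since $u(e_\alpha)=F(q_\alpha)-F(\infty)=\CC(\alpha)$, we have $\CC_u=\CC$.
\end{proof}

\subsection{Proof of the formula for the pairing}\label{proofcup}
\begin{proof}[End of the proof of Theorem \ref{main}]
For each crossing $\tau$, fill in the four triangles of Figure \ref{hexagon} in any way, as \eqref{hex} allows, and form the singular 2-chain
\[
T_\tau=\Delta(d_\alpha,e_\beta;e_\alpha)-\Delta(d_\gamma,e_\beta;e_\gamma)
+\Delta(s_\tau,d_\gamma;k)-\Delta(d_\alpha,c_\beta;k).
\]
Its boundary is
\[
\partial T_\tau=(e_\gamma-e_\alpha)+s_\tau-c_\beta .
\]
Let $Z_\ell=\sum_\tau\epsilon_\tau T_\tau$, summed over the crossings whose under-strand belongs to $K_\ell$. The term $\epsilon_\tau(e_\gamma-e_\alpha)$ is the ray of the outgoing arc minus the ray of the incoming arc, so these terms cancel around $K_\ell$. The remaining terms lie in $\partial Y$, so $Z_\ell$ is a relative cycle. In $N$, each $c_\beta$ bounds a disk, while $\sum_\tau\epsilon_\tau s_\tau$ runs once along the parallel copy of $K_\ell$ in the positive direction. By \eqref{mu}, therefore, $Z_\ell$ represents $\mu_\ell$.

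Let $u$ and $u'$ be relative cocycles with coefficients in $M$ and $M'$. By \eqref{cup}, their cup product vanishes on the last two triangles of $T_\tau$, because $u(s_\tau)=0$ and $u'(c_\beta)=0$. On the first two, \eqref{values} and the invariance of $\psi$ give
\begin{align*}
\psi\bigl((u\smile u')(T_\tau)\bigr)
&=\psi(x-y,\ y')-\psi\bigl((x-y)h,\ y'\bigr)\\
&=\psi\bigl(x-y,\ y'(1-h^{-1})\bigr).
\end{align*}
Multiplying by $\epsilon_\tau$ and summing, we obtain $\langle\psi(u\smile u'),\mu_\ell\rangle=\QQ_{\psi,\ell}(\CC_u,\CC_{u'})$.
\end{proof}

\end{document}
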